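# Normal structure does not give fixed points of asymptotically nonexpansive maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an equivalent norm on $L_1$ that has normal structure, and a fixed-point-free asymptotically nonexpansive self-map of a weakly compact convex set in this norm. So Kirk's theorem does not extend to asymptotically nonexpansive maps, and the weak fixed point property does not pass to them. The map is a probabilistic shift that resembles the shift of Avilés, Japón, Lennard, Martínez-Cervantes and Stawski. In the other direction, we prove that such maps have fixed points on all bounded hyperconvex spaces, and on weakly compact convex subsets of any space with an equivalent asymptotically uniformly smooth norm.

## 1. The problem and the results

Banach spaces are real, and domains of maps are nonempty. A self-map $T$ of a metric space is *asymptotically nonexpansive* (AN) if there are numbers $k_n\ge1$ with $k_n\to1$ such that
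$$d(T^nx,T^ny)\le k_n\,d(x,y)\qquad\text{for all }x,y\text{ and }n\ge1.$$

A Banach space has the *weak fixed point property* if every nonexpansive self-map of a weakly compact convex subset has a fixed point. It has *normal structure* if every bounded convex set $C$ with more than one point contains a point $z$ with $\sup_{w\in C}\|w-z\|<\operatorname{diam}C$. Kirk's theorem [11] says that normal structure implies the weak fixed point property.

Goebel and Kirk [7] introduced AN maps in 1972. The following problem has long been open; see the introduction of [14].

**Problem.** Does Kirk's theorem hold for AN maps? More generally, does the weak fixed point property imply the same property for AN maps?

### Previous results

Fixed points of AN maps on weakly compact convex sets were known to exist in the following spaces:

- uniformly convex spaces (Goebel and Kirk [7]), and spaces with characteristic of convexity less than $1$ (Kirk [12]);
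- nearly uniformly convex spaces, spaces with the uniform Opial condition, and spaces with uniform normal structure (Xu; Lin, Tan and Xu; Kim and Xu; see [14]);
- spaces with the super fixed point property (Wiśnicki [14]).

For extensions to wider classes of maps, see [4, 5].

For nonexpansive maps, OpenAI announced in September 2026 that every reflexive space has the fixed point property (as reported in [8]). Together with [14], this would cover AN maps in superreflexive spaces. The preprint [17] gives the weak fixed point property for all spaces isomorphic to $c_0$. We use neither result.

### New results

The main theorem answers both parts of the Problem negatively.

**Theorem A.** Let $k_n>1$ be any sequence with $k_n\to1$. There are a norm $\|\cdot\|$ on $L_1$, a weakly compact convex set $K\subset L_1$ and a map $T:K\to K$ such that:

1. $\|f\|_1\le\|f\|\le k_1\|f\|_1$ for all $f$.
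2. The norm is uniformly convex in every direction, is locally uniformly convex, and has normal structure. In particular, the space has the weak fixed point property.
3. $\|T^nf-T^ng\|\le k_n\|f-g\|$ for all $f,g\in K$ and $n\ge1$.
4. $T$ has no fixed point.

The same map answers negatively the question whether two commuting nonexpansive maps on a bounded closed convex set must have common approximate fixed points (see [13]).

**Corollary B.** In the usual norm of $L_1$, the maps $T$ and $S=-T$ are commuting isometries of $K$ into itself, and $\max\{\|f-Tf\|_1,\|f-Sf\|_1\}\ge1$ for every $f\in K$.

We also prove two positive theorems. A metric space is *hyperconvex* if every family of closed balls $B(x_\alpha,r_\alpha)$ with $d(x_\alpha,x_\beta)\le r_\alpha+r_\beta$ has a common point.

For AN maps of bounded hyperconvex spaces, Khamsi [10] obtained approximate fixed points. Wiśnicki and Wośko [15] obtained fixed points for uniformly $L$-Lipschitz group actions with $L<\sqrt2$, and recorded the case of a single uniformly Lipschitz map as open. Theorem C settles both cases.

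**Theorem C.**

1. The fixed point set of an AN self-map of a bounded hyperconvex space is nonempty and hyperconvex.
2. For every $\varepsilon>0$, the closed unit ball of $\ell_\infty$ has a fixed-point-free self-map all of whose iterates are $(1+\varepsilon)$-Lipschitz.

**Theorem D.** Suppose that $(X,\|\cdot\|)$ admits an equivalent asymptotically uniformly smooth norm. Then every $\|\cdot\|$-AN self-map of a weakly compact convex subset of $X$ has a fixed point.

The hypothesis of Theorem D, defined in Section 4, is invariant under isomorphism. It holds for superreflexive spaces, for $c_0$, and for $\ell_p$-sums of finite-dimensional spaces with $1<p<\infty$. So Theorem D extends the $c_0$ theorem of [17] to more spaces and more maps. It also proves the superreflexive case independently.

We do not settle whether AN maps have fixed points in every reflexive space. Nor do we settle the variant of the Problem in which *all* bounded closed convex subsets of the space are assumed to have the fixed point property.

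### The idea and related work

Avilés et al. [2, Theorem 4.1] shift a function and fill the vacated places by a nonexpansive rule. A fixed point is forced to be a shift-invariant pattern of both signs $\pm1$. This is impossible because their functions are constant outside a small set.

The map of Theorem A resembles theirs. We shift independent random variables, and use the vacated variable to replace the function by a random sign. A fixed point is again a shift-invariant pattern of signs, now excluded by the zero–one law. The new feature is that each finite set of coordinates is forgotten completely after finitely many steps. We can therefore make the norm rotund at a cost that vanishes along the iterates.

The fact that an $L_1$ distance is the area between two graphs also underlies Alspach's example [1]. Pushing orbits into a tail where a norm is almost undistorted is an idea of Dowling, Lennard and Turett [6]. The renorming adapts the classical ones of Kadec and Zizler [16].

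## 2. Proofs of Theorem A and Corollary B

### The map

Let $\Omega=[-1,1]^{\mathbb N}$ carry the product of the uniform probability measures. We work in $L_1=L_1(\Omega)$, which is isometric to $L_1[0,1]$. The shift $\sigma(\omega_1,\omega_2,\dots)=(\omega_2,\omega_3,\dots)$ preserves the measure. Put $Uf=f\circ\sigma$ and
$$K=\Big\{f\in L_1:\ |f|\le1,\ \int f=0\Big\}.$$
This set is convex and weakly compact in $L_2$, hence weakly compact in $L_1$. Define
$$(Tf)(\omega)=\operatorname{sgn}\big(f(\sigma\omega)-\omega_1\big).$$

For $u,v\in[-1,1]$ we have
$$\frac12\int_{-1}^1\operatorname{sgn}(u-t)\,dt=u,\qquad
\frac12\int_{-1}^1|\operatorname{sgn}(u-t)-\operatorname{sgn}(v-t)|\,dt=|u-v|.$$
Integrating first in $\omega_1$ gives, for $f,g\in K$,
$$|Tf|=1\text{ a.e.},\qquad \int Tf=0,\qquad \|Tf-Tg\|_1=\|f-g\|_1. \tag{1}$$
In particular $T(K)\subset K$. Since $|\omega_1|<1$ almost everywhere,
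$$Tf=Uf\quad\text{whenever }|f|=1\text{ a.e.} \tag{2}$$
Hence $T^nf=U^{n-1}Tf$. This function has mean zero and depends only on $\omega_n,\omega_{n+1},\dots$.

For $j\ge1$, partition $\Omega$ by cutting each of the first $j$ coordinate intervals into $2^j$ equal parts. Let $P_j$ be the conditional expectation onto this partition. The partitions refine one another and generate the Borel sets, so $P_jf\to f$ in $L_1$ for every $f$. By independence,
$$P_jT^nf=0\qquad(f\in K,\ j<n). \tag{3}$$

If $Tf=f$, then (3) gives $P_jf=0$ for all $j$, so $f=0$. This contradicts $|Tf|=1$ and proves assertion 4.

**Proof of Corollary B.** Since $K=-K$, both $T$ and $S=-T$ are isometries of $K$ into itself. By (1) and (2),
$$TSf=U(-Tf)=-UTf=STf.$$
Also $\|Tf-Sf\|_1=2$ for every $f\in K$. The triangle inequality finishes the proof. ∎

### The norm

Define
$$q_j(f)=\|P_jf\|_1+\|f-P_jf\|_1,\qquad h_j(f)=2^{-j^2}\|P_jf\|_2.$$
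Each cell of the $j$th partition has measure $2^{-j^2}$, so $\|P_jf\|_\infty\le2^{j^2}\|f\|_1$. Thus
$$\|f\|_1\le q_j(f)\le3\|f\|_1,\qquad h_j(f)\le\|f\|_1.$$
If $P_jf=0$, then $q_j(f)=\|f\|_1$ and $h_j(f)=0$.

Put
$$a_j=\frac{2^{-j}}9\min\{1,k_1^2-1,\dots,k_j^2-1\}\quad(j\ge1),\qquad a_0=1-\sum_{j\ge1}a_j.$$
These numbers are positive, and $9\sum_{j\ge n}a_j\le k_n^2-1$ for $n\ge1$. Define a norm by
$$\|f\|^2=a_0\|f\|_1^2+\sum_{j\ge1}a_j\big(q_j(f)^2+h_j(f)^2\big).$$
Then $\|f\|\ge\|f\|_1$. If $P_jf=0$ for all $1\le j<n$, then
$$\|f\|^2\le\Big(1+9\sum_{j\ge n}a_j\Big)\|f\|_1^2\le k_n^2\|f\|_1^2. \tag{4}$$
The case $n=1$ proves assertion 1. By (3), (4) and (1),
$$\|T^nf-T^ng\|\le k_n\|T^nf-T^ng\|_1=k_n\|f-g\|_1\le k_n\|f-g\|,$$
which is assertion 3.

### Its geometry

Every seminorm $q$ satisfies $2q(x)^2+2q(y)^2-q(x+y)^2\ge(q(x)-q(y))^2$, and each $h_j$ satisfies the parallelogram law. Writing $h(z)^2=\sum_{j\ge1}a_jh_j(z)^2$, we get
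$$2\|x\|^2+2\|y\|^2-\|x+y\|^2\ \ge\ h(x-y)^2+\sum_{j\ge1}a_j\big(q_j(x)-q_j(y)\big)^2. \tag{5}$$
Here $h(z)>0$ for $z\ne0$, because $P_jz\to z$.

*Uniform convexity in every direction.* Fix $z\neq0$ and $\varepsilon>0$. If $\|x\|,\|y\|\le1$ and $x-y=tz$ with $|t|\ge\varepsilon$, then (5) gives $\|x+y\|^2\le4-\varepsilon^2h(z)^2$.

*Normal structure.* Let $C$ be bounded and convex, and take $u\ne v$ in $C$. For every $w\in C$, inequality (5) with $x=w-u$ and $y=w-v$ gives
$$\Big\|w-\frac{u+v}2\Big\|^2\le(\operatorname{diam}C)^2-\frac14h(u-v)^2.$$

*Local uniform convexity.* Suppose that $\|x_i\|=\|x\|=1$ and $\|x_i+x\|\to2$. By (5), for each $j$ we have $P_jx_i\to P_jx$ and $q_j(x_i)\to q_j(x)$. Hence $\|x_i-P_jx_i\|_1\to\|x-P_jx\|_1$, and so
$$\limsup_i\|x_i-x\|_1\le2\|x-P_jx\|_1.$$
Letting $j\to\infty$ gives $x_i\to x$. Theorem A is proved. ∎

**Remark.** The condition $k_n>1$ cannot be dropped for even one $n$. Suppose $T^n$ were nonexpansive. By Kirk's theorem and strict convexity, $\operatorname{Fix}(T^n)$ would be nonempty, closed and convex. On this $T$-invariant set $T=T^{mn+1}$ for all $m$, so $T$ is nonexpansive there. Kirk's theorem would then give a fixed point of $T$.

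## 3. Proof of Theorem C

We use Baillon's theorem [3]: *the fixed point set of a nonexpansive self-map of a bounded hyperconvex space is nonempty and hyperconvex.*

### Part 1

Let $T$ be AN on the bounded hyperconvex space $(H,d)$. Consider the set of backward orbits
$$\mathcal B=\{(x_n)_{n\ge0}\in H^{\mathbb N_0}:\ Tx_{n+1}=x_n\text{ for all }n\},$$
with the metric $D(x,x')=\sup_nd(x_n,x'_n)$.

For $x,x'\in\mathcal B$ we have $d(x_n,x_n')\le k_m\,d(x_{n+m},x'_{n+m})$. So every term of the sequence $d(x_n,x'_n)$ is at most its lower limit, and
$$D(x,x')=\lim_nd(x_n,x'_n). \tag{6}$$

We claim that $\mathcal B$ is nonempty and hyperconvex. Choose positive integers $m_0,m_1,\dots$ with $\prod_ik_{m_i}<\infty$, and put
$$n_0=0,\qquad n_{i+1}=n_i+m_i,\qquad \gamma_i=\prod_{j\ge i}k_{m_j}^{-1}.$$
Then $0<\gamma_i\le1$, $\gamma_i\to1$ and $\gamma_ik_{m_i}=\gamma_{i+1}$.

Give $Y=H^{\mathbb N_0}$ the metric $\sup_i\gamma_i\,d(y_i,y'_i)$. Its balls are products of balls, so $Y$ is bounded and hyperconvex. The map $F:Y\to Y$ given by $(Fy)_i=T^{m_i}y_{i+1}$ is nonexpansive, since
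$$\gamma_i\,d(T^{m_i}y_{i+1},T^{m_i}y'_{i+1})\le\gamma_{i+1}\,d(y_{i+1},y'_{i+1}).$$
By Baillon's theorem, $\operatorname{Fix}F$ is nonempty and hyperconvex.

The map $x\mapsto(x_{n_i})_i$ is a bijection from $\mathcal B$ onto $\operatorname{Fix}F$. Its inverse is given by $x_n=T^{n_i-n}y_i$ for any $i$ with $n_i\ge n$. It is an isometry by (6), because $\gamma_i\le1$ and $\gamma_i\to1$. This proves the claim.

The shift $(x_n)\mapsto(x_{n+1})$ is a nonexpansive self-map of $\mathcal B$. By Baillon's theorem again, its fixed point set is nonempty and hyperconvex. That set consists of the constant backward orbits, so it is isometric to $\operatorname{Fix}T$. ∎

### Part 2

As in [2], we fill the vacated place of a shift using an upper limit. Feeding a limit into the first coordinate goes back to an example of Prus (see [15]).

Assume $0<\varepsilon<1$, and give $Q=[0,1]^{\mathbb N}$ the supremum metric. For $u\in Q$, put $s(u)=\limsup_iu_i$ and
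$$g(u)=\big(1,\ (u_1-\varepsilon s(u))^+,\ (u_2-\varepsilon s(u))^+,\dots\big).$$
The map $g:Q\to Q$ is $(1+\varepsilon)$-Lipschitz. If $g(u)=u$, then $s(u)=(1-\varepsilon)s(u)$, so $s(u)=0$. But then $u_1=1$ and $u_{i+1}=u_i$ for all $i$, so $s(u)=1$. Hence $g$ has no fixed point.

For $x=(x_1,x_2,\dots)\in Q^{\mathbb N}$, let $Lx\in Q$ be the coordinatewise upper limit of the $x_n$. The map $L$ is nonexpansive for the supremum metrics. Define
$$Vx=(g(Lx),x_1,x_2,\dots).$$
Since $LV=L$, we have
$$V^nx=(\underbrace{g(Lx),\dots,g(Lx)}_{n},x_1,x_2,\dots).$$
So every $V^n$ is $(1+\varepsilon)$-Lipschitz. If $Vx=x$, then every $x_n$ equals $g(Lx)$. This gives $Lx=g(Lx)$, which is impossible.

Finally, $Q^{\mathbb N}$ is a closed ball of radius $1/2$ in $\ell_\infty(\mathbb N^2)\cong\ell_\infty$. A translation and a dilation carry $V$ to the unit ball. ∎

## 4. Proof of Theorem D

A norm is *asymptotically uniformly smooth* (AUS) if $\bar\rho(t)/t\to0$ as $t\to0^+$, where
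$$\bar\rho(t)=\sup_{\|x\|=1}\ \inf_Y\ \sup_{y\in Y,\ \|y\|\le t}\big(\|x+y\|-1\big)$$
and $Y$ ranges over the closed subspaces of finite codimension.

Let $X$ have an equivalent AUS norm, let $K\subset X$ be weakly compact and convex, and let $T:K\to K$ be AN. After scaling, assume $\operatorname{diam}K\le1$.

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For functions on $\mathbb N^d$, write
$$\operatorname{Lim}=\lim_{m_1\to\mathcal U}\cdots\lim_{m_d\to\mathcal U}.$$
This is the limit along the product ultrafilter. It is unchanged by inserting variables on which the function does not depend.

For $\Phi:\mathbb N^d\to K$, let $E\Phi\in K$ be this iterated limit in the weak topology. Say that $m_j$ has *influence at most $c$* on $\Phi$ if some $\Phi':\mathbb N^d\to K$ not depending on $m_j$ satisfies $\operatorname{Lim}\|\Phi-\Phi'\|\le c$.

### Step 1. Concentration

The following is a form of the concentration argument of Kalton and Randrianarivony [9].

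**Lemma 1.** For all $A,\varepsilon>0$ there is $\delta>0$, independent of $d$, with the following property. If each $m_j$ has influence at most $c_j$ on $\Phi:\mathbb N^d\to K$, where $\sum c_j\le A$ and $\max c_j\le\delta$, then $\operatorname{Lim}\|\Phi-E\Phi\|\le\varepsilon$.

*Proof.* The statement is invariant under equivalent renorming, so in this proof we assume that the norm is AUS.

Let $(u_m)$ be bounded and weakly null along $\mathcal U$, and put $t=\lim_{\mathcal U}\|u_m\|$. For every closed $Y$ of finite codimension, $\operatorname{dist}(u_m,Y)\to0$ along $\mathcal U$. Hence, for $x\ne0$,
$$\lim_{\mathcal U}\|x+u_m\|\le\|x\|\big(1+\bar\rho(t/\|x\|)\big).$$

Let $\eta=\varepsilon/(2+2A)$. Choose $0<\tau\le\eta$ with $\bar\rho(s)\le\eta s$ for $s\le\tau/\eta$, and put $\nu(x)=\max\{\|x\|,2\eta\}$. Then
$$\lim_{\mathcal U}\nu(x+u_m)\le\nu(x)+\eta t\qquad\text{if }t\le\tau. \tag{7}$$
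For $\|x\|\ge\eta$ this follows from the previous inequality, and for $\|x\|<\eta$ from the triangle inequality. Take $\delta=\tau/3$.

Let $E_j\Phi$ be the function of $m_1,\dots,m_j$ obtained by taking the iterated weak limit in the remaining variables. Thus $E_0\Phi=E\Phi$ and $E_d\Phi=\Phi$. The difference $\Delta_j=E_j\Phi-E_{j-1}\Phi$ is weakly null as $m_j\to\mathcal U$.

If $\Phi'$ does not depend on $m_j$, then $E_j\Phi'=E_{j-1}\Phi'$. Weak lower semicontinuity of the norm therefore gives $\operatorname{Lim}\|\Delta_j\|\le2c_j<\tau$. So (7) applies in the variable $m_j$, for a set of $(m_1,\dots,m_{j-1})$ belonging to the product ultrafilter. It yields
$$\operatorname{Lim}\nu(E_j\Phi-E\Phi)\le\operatorname{Lim}\nu(E_{j-1}\Phi-E\Phi)+2\eta c_j.$$
Summing over $j$ gives $\operatorname{Lim}\|\Phi-E\Phi\|\le2\eta+2\eta A=\varepsilon$. ∎

### Step 2. Orbits with small restarts

Fix $a\in K$. Put
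$$r(a)=\limsup_n\|T^na-a\|,\qquad M_\lambda z=\lambda a+(1-\lambda)z.$$

A *word* is a finite sequence of letters $w=((\lambda_1,s_1),\dots,(\lambda_N,s_N))$, with $\lambda_j\in[0,1]$ and $s_j\in\mathbb N$. Put
$$|w|=\sum_j\lambda_j,\qquad\pi(w)=\prod_j(1-\lambda_j).$$
Attach a variable $m_j$ to the $j$th letter, and add a final variable $m_{N+1}$. With $n_0=0$ and $n_j=m_j+s_j$, define
$$\Psi_w=(T^{n_1-n_0}M_{\lambda_1})\circ\cdots\circ(T^{n_N-n_{N-1}}M_{\lambda_N}),$$
$$\Phi_w=\Psi_w(T^{m_{N+1}-n_N}a),\qquad G(w)=E\Phi_w.$$

Along the product ultrafilter all these exponents tend to $+\infty$. Negative powers are therefore irrelevant, and we read them as the identity. Since $k_n\to1$, any $K$-valued functions $z,z'$ of the variables satisfy
$$\operatorname{Lim}\|\Psi_wz-\Psi_wz'\|\le\pi(w)\operatorname{Lim}\|z-z'\|\le\pi(w). \tag{8}$$

Write $uv$ for concatenation, and $w^+$ for the word obtained by adding $1$ to every $s_j$.

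**Lemma 2.** For all words $u,v,w$:

(a) $\|G(uvw)-G(uw)\|\le\pi(u)|v|$.

(b) $\|G(uv)-G(u)\|\le\pi(u)$.

(c) $\|G(w)-a\|\le2r(a)$.

(d) $\|TG(w)-G(w^+)\|\to0$, uniformly in $w$, as $\max\{\lambda_1,\dots,\lambda_N,\pi(w)\}\to0$.

*Proof.* (a) First let $v$ be one letter $(\lambda,s)$. Replacing its map $M_\lambda$ by the identity moves the point at that stage by at most $\lambda$. The two adjacent powers of $T$ then merge, and the variable attached to $v$ cancels. What remains is $\Phi_{uw}$, as a function of the other variables. By (8),
$$\operatorname{Lim}\|\Phi_{uvw}-\Phi_{uw}\|\le\pi(u)\lambda. \tag{9}$$
Now take weak limits. For general $v$, delete its letters one at a time from the left.

(b) Both $\Phi_{uv}$ and $\Phi_u$ have the form $\Psi_uz$. Apply (8) and take weak limits.

(c) Put $n_{N+1}=m_{N+1}$, $z_{N+1}=a$ and $z_j=M_{\lambda_j}T^{n_{j+1}-n_j}z_{j+1}$. Let
$$e_j=\operatorname{Lim}\|z_j-T^{n_{N+1}-n_j}a\|.$$
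Then $e_{N+1}=0$ and $e_j\le\lambda_jr(a)+(1-\lambda_j)e_{j+1}$, so $e_1\le r(a)$. Since $\Phi_w=T^{n_1}z_1$, we get $\operatorname{Lim}\|\Phi_w-T^{n_{N+1}}a\|\le r(a)$. Hence $\operatorname{Lim}\|\Phi_w-a\|\le2r(a)$, and (c) follows.

(d) By (9), the influence of $m_j$ on $\Phi_w$ is at most $\lambda_j\prod_{i<j}(1-\lambda_i)$ for $j\le N$. Comparing $\Phi_w$ with $\Psi_wa$ shows, by (8), that the influence of $m_{N+1}$ is at most $\pi(w)$. These bounds sum to $1$, and they also hold for $w^+$.

For nonempty $w$ we have $\Psi_{w^+}=T\Psi_w$. So (8) gives $\operatorname{Lim}\|T\Phi_w-\Phi_{w^+}\|\le\pi(w)$, and therefore
$$\|TG(w)-G(w^+)\|\le k_1\operatorname{Lim}\|\Phi_w-G(w)\|+\pi(w)+\operatorname{Lim}\|\Phi_{w^+}-G(w^+)\|.$$
Lemma 1 with $A=1$ proves (d). ∎

### Step 3. A nearby point with a small orbit

**Lemma 3.** For every $a\in K$ and $\varepsilon>0$ there is $x\in K$ with $\|x-a\|\le2r(a)$ and $r(x)\le2\varepsilon$.

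*Proof.* Let $\delta$ be given by Lemma 1 for $A=3$ and $\varepsilon$. Fix $0<\theta\le\min\{1,\delta\}$ and a positive integer $p$ with $e^{-p\theta}\le\theta$. Note that $\sum_{i\ge0}\theta e^{-i\theta}\le2$. Define the blocks
$$B_l=\big((\theta/l,1),(\theta/l,2),\dots,(\theta/l,l)\big).$$
They satisfy $|B_l|=\theta$ and $\pi(B_l)\le e^{-\theta}$.

For $\mathbf l=(l_1,\dots,l_{p+1})\in\mathbb N^{p+1}$, let $w(\mathbf l)$ be the word $B_{l_1}\cdots B_{l_p}$ followed by $l_{p+1}$ copies of $B_{l_{p+1}}$. Put
$$y(\mathbf l)=G(w(\mathbf l)),\qquad x=Ey.$$
In the rest of this proof, $E$ and $\operatorname{Lim}$ refer to the variables $l_1,\dots,l_{p+1}$. By Lemma 2(c), $\|x-a\|\le2r(a)$.

*The points $y(\mathbf l)$ are approximate fixed points.* Let $l_*=\min_il_i$. Deleting the first letter of $B_l$ gives the same word as deleting the last letter of $B_l^+$. Replace the blocks of $w(\mathbf l)$ by their shifted versions one at a time. Lemma 2(a) gives
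$$\|G(w(\mathbf l))-G(w(\mathbf l)^+)\|\le\sum_{i\ge0}e^{-i\theta}\,\frac{2\theta}{l_*}\le\frac4{l_*}.$$
Every letter of $w(\mathbf l)$ has weight at most $\theta/l_*$, and $\pi(w(\mathbf l))\le e^{-\theta l_*}$. Lemma 2(d) now yields $\operatorname{Lim}\|Ty-y\|=0$. As $T$ is Lipschitz,
$$\operatorname{Lim}\|T^ny-y\|=0\qquad\text{for each }n. \tag{10}$$

*They concentrate near $x$.* For $i\le p$, deleting the $i$th block removes the dependence on $l_i$. By Lemma 2(a), the influence of $l_i$ on $y$ is at most $\theta e^{-(i-1)\theta}$. By Lemma 2(b), the influence of $l_{p+1}$ is at most $e^{-p\theta}$. Each bound is at most $\theta$, and their sum is at most $3$. Lemma 1 gives $\operatorname{Lim}\|y-x\|\le\varepsilon$.

Together with (10), this gives $\|T^nx-x\|\le(k_n+1)\varepsilon$ for every $n$. Thus $r(x)\le2\varepsilon$. ∎

### Step 4. Conclusion

Take any $x_0\in K$, so that $r(x_0)\le1$. Repeated use of Lemma 3 gives points $x_i\in K$ with
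$$r(x_i)\le2^{-i},\qquad\|x_{i+1}-x_i\|\le2^{1-i}.$$
They converge to some $z\in K$. Since $k_n\to1$, we have $r(z)\le r(x_i)+2\|z-x_i\|$ for every $i$. Hence $r(z)=0$, that is, $T^nz\to z$. By continuity, $Tz=\lim_nT^{n+1}z=z$. ∎
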